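# On the □R-Flow as a Bound on the Euler and Weyl Anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow $\Delta\bar b$ of the $\Box R$ anomaly is a moment of the spectral function of the trace of the energy momentum tensor, and is therefore positive. We replace this moment by a non-linear functional of the same spectral function, its integrated Christoffel function. We show that the functional bounds the Euler flow $\Delta a$ from above and lies below $2\Delta\bar b$ by an explicit amount. The same function, together with its spin-2 analogue, bounds $|\Delta c-\Delta a|$. A matrix version stays finite when chiral symmetry is broken. The derivation is non-perturbative and assumes the light-ray algebra on a null plane. By an independent method we compute $2\Delta\bar b-\Delta a$ in weakly coupled gauge theories. It is non-zero at sixth order in the Caswell-Banks-Zaks expansion, and with two gauge couplings it depends on the trajectory. Hence $\Delta\bar b$ is neither flow-independent nor equal to $\Delta a/2$ in the conformal window.

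## 1 Introduction

In two dimensions the flow of the central charge is the second moment of the correlator of $\Theta$, the trace of the energy momentum tensor (TEMT) [2]. In four dimensions the corresponding moment measures a different anomaly. With
$$\langle T^\rho{}_\rho\rangle=c\,W^2-a\,E_4+\tfrac43\bar b\,\Box R$$
at a fixed point (FP), and with $\Delta$ denoting ultraviolet (UV) minus infrared (IR) values, one has [1,3]
$$
\Delta\bar b=\frac1{2^9\,3}\int d^4x\,x^4\langle\Theta(x)\Theta(0)\rangle_c=\frac18\int_0^\infty ds\,\frac{\rho(s)}{s^3}=\frac18\int\chi\,d\ln\mu\;\ge 0. \tag{1}
$$
Here $\rho$ is the spectral function of $\Theta$, and $\chi=\chi_{AB}\beta^A\beta^B$ is built from the positive Zamolodchikov-metric of Prochazka and Zwicky [1]. Our $a$ is their $\beta_a$, and a free scalar has $c=3a=1/(1920\pi^2)$. The authors of [1] also argued that, for dimensionless couplings, $\Delta\bar b$ depends only on the endpoints of the flow.

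The relation of (1) to the true anomalies is less clear. Anselmi conjectured that $\Delta a\le2\Delta\bar b$ in general [4], with equality for classically conformal theories [3]. He expected $\Delta\bar b$ to be flow-dependent once masses are present. Equality for gauge theories in the conformal window was later argued for in [5], under a continuity assumption.

The known exact sum rules for $\Delta a$ and $\Delta c$ involve three- or four-point functions. They come from dilaton scattering [6] or from the averaged null energy [7,8]. The latter approach has recently produced a positive metric and a monotonic $a$-function [9], inspired by work on scale versus conformal invariance [10].

In this work we bound these sum rules by two-point functions. Let $\mathcal P_r$ be the set of functions
$$F(s)=\int d\tau\,g(\tau)\cos(\tau\sqrt s),$$
where $g$ is real, even, smooth and compactly supported in $(-r,r)$, and $F(0)=1$. Define
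$$
\lambda(r)=\inf_{F\in\mathcal P_r}\int_0^\infty ds\,\frac{\rho(s)}{s^2}F(s)^2,\qquad \hat\chi(r)=\tfrac12r^2\lambda(r). \tag{2}
$$
The function $\lambda$ is the Christoffel function of $\rho/s^2$ at $s=0$. Our main result is
$$
\boxed{\;\Delta a\;\le\;\frac14\int\hat\chi\,d\ln r\;\le\;2\Delta\bar b-\frac18\int\frac{(\partial_{\ln r}\hat\chi)^2}{2\hat\chi-\partial_{\ln r}\hat\chi}\,d\ln r\;} \tag{3}
$$
The denominator is non-negative because $\lambda$ is non-increasing. The middle term is strictly smaller than $2\Delta\bar b$ in every non-trivial flow. Thus (3) strengthens both the positivity in (1) and the conjectured inequality, and it excludes the conjectured equality.

For the Weyl-squared anomaly we find
$$
|\Delta c-\Delta a|\le\frac12\int\sqrt{\hat\chi\,\hat c}\;d\ln r, \tag{4}
$$
where $\hat c(r)$ is obtained in the same way from the spin-2 spectral function.

Finally, consider weakly coupled gauge theories with massless fermions and $n_i$ gluons in the $i$-th factor. With $t=\ln\mu$ and $\beta_i=d\ln g_i/dt$, we obtain at leading order
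$$
2\Delta\bar b-\Delta a=\frac1{32\pi^2}\sum_i n_i\int dt\,\big(\dot\beta_i^2+\beta_i^4\big). \tag{5}
$$
The right hand side depends on the trajectory.

The paper is organised as follows. Section 2 derives (3) and (4) from three inputs stated in section 2.1. Section 3 derives (5) without using those inputs, and applies it to the Caswell-Banks-Zaks (CBZ) FP and to the question of flow-independence. The commutator algebra and the normalisation of the sum rules are given in appendices A and B.

## 2 The Flow of □R and the Transverse Size of the TEMT-State

### 2.1 Definitions and Assumptions

We consider a unitary flow between two FPs, and assume that the measure $d\nu=\rho\,ds/s^2$ satisfies
$$\int\frac{d\nu}{1+s}<\infty .$$
This holds whenever $\Delta\bar b$ is finite.

On the null plane $x^+=0$, with transverse coordinates $\mathbf b$, let
$$\mathcal E[f]=\int d^2b\,f(\mathbf b)\int dx^-\,T_{--}.$$
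These operators commute, annihilate the vacuum and are non-negative for $f\ge0$ [11,12]. They include the momentum $P^+=\mathcal E[1]$ and the null rotations $B_i=\mathcal E[b_i]$. The covariance matrix of the energy flux is
$$
C_{ij}=\frac{\mathcal E[b_ib_j]}{P^+}-\frac{B_iB_j}{(P^+)^2}\ge0,\qquad C=C_{11}+C_{22},\qquad X=\sqrt C. \tag{6}
$$
The width operator $C$, and the idea of studying the tail of its distribution, appear in [10]. For two partons $X$ is the variable $\zeta$ of light-front holography [13].

Both $C_{ij}$ and $M^2=2P^+P^--\mathbf P^2$ act on the internal Hilbert space that remains when the centre-of-mass motion is factored out. A local operator $O$, with its vacuum value subtracted, defines a non-normalisable internal state $|O\rangle$ at $\mathbf P=0$. It satisfies $\langle O|f(M^2)|O\rangle=\int ds\,\rho_O(s) f(s)$. We write $\Pi_r$ for the projector on $X>r$.

We use three inputs.

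**(I) Light-ray algebra.** We assume
$$
[\mathcal E[f],[P^-,\mathcal E[g]]]=\mathcal E[\nabla f\cdot\nabla g]. \tag{7}
$$
In a conformal theory this follows from conservation of $T_{\mu\nu}$ and the commutator (3.24) of [11]. Appendix A explains why it is expected to persist along the flow. It also shows that (7) gives $[C,[M^2,C]]=8C$, and hence
$$
\mathrm{Re}\,\langle u|M^2w(X)^2|u\rangle=\|Mw(X)u\|^2-\|w'(X)u\|^2 \tag{8}
$$
for smooth real $w$ that are constant near $0$ and near $\infty$. We take $w(X)$ to preserve the domain of $M$, and (8) to hold on that domain as an identity of quadratic forms.

**(II) Locality.** Light rays that miss an operator on the null plane commute with it, so $|O\rangle$ has zero size. We use this in the form
$$
\lim_{t\to0}\|\Pi_r\,e^{-tM^2}|O\rangle\|=0\qquad(r>0). \tag{9}
$$
The squared norm is at most $r^{-2n}\langle O|e^{-tM^2}C^ne^{-tM^2}|O\rangle$. Scaling at the UV FP makes this of order $t^{\,n+1-\Delta_O}$, up to logarithms, which vanishes for large $n$.

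**(III) Null energy sum rules.** For $F\in\mathcal P_r$ define the normalisable states
$$\psi_F=F(M^2)M^{-2}|\Theta\rangle,\qquad \psi^\times_F=F(M^2)M^{-2}|T_{12}\rangle .$$
Fix $F_1\in\mathcal P_1$, and let $\psi_\delta$ and $\psi_\delta^\times$ correspond to $F_1(\delta^2s)\in\mathcal P_\delta$. This is a short-distance regulator which removes contact terms. In this notation the sum rules of [7–9] read
$$
16\,\Delta a=\lim_{\delta\to0}\langle\psi_\delta|C|\psi_\delta\rangle,\qquad 
4\,|\Delta c-\Delta a|=\lim_{\delta\to0}|\langle\psi_\delta|C_{12}|\psi^\times_\delta\rangle|. \tag{10}
$$
The factors are derived, and checked for a free field, in appendix B.

### 2.2 Finite Propagation Speed in the Transverse Size

Equation (8) says that $M^2$ acts like a Schrödinger operator in the coordinate $X$. The associated wave equation should then have unit propagation speed.

Let $u$ be supported in $X\le r_1$ and $v$ in $X\ge r_2$. Both are unit vectors, and $d=r_2-r_1>0$. We claim that
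$$
N(\tau)\equiv\langle v|\cos(\tau M)|u\rangle=0\qquad\text{for }|\tau|<d. \tag{11}
$$
The argument follows Davies and Sikora [14]. Take $w=e^{k\phi}$ with $k>0$ and $0\le\phi'\le1$. Let $\phi=0$ below $r_1$, and let $\phi$ be a constant arbitrarily close to $d$ above $r_2$. For $u_t=e^{-tM^2}u$, equation (8) gives
$$
\frac d{dt}\|wu_t\|^2=-2\|Mwu_t\|^2+2\|w'u_t\|^2\le2k^2\|wu_t\|^2 .
$$
Hence $|\langle v|u_t\rangle|\le e^{k^2t-kd}$, and the choice $k=d/2t$ gives $|\langle v|u_t\rangle|\le e^{-d^2/4t}$. It follows that, for any $k>0$,
$$
\Big|\int_0^\infty d\tau\,e^{-k\tau}N(\tau)\Big|=k\,\Big|\int_0^\infty dt\,e^{-k^2t}\langle v|u_t\rangle\Big|\le d\,K_1(kd),
$$
where $K_1$ is the Bessel function. The right hand side is $O(e^{-kd})$ at large $k$.

The entire function $\int_0^d d\tau\,e^{k(d-\tau)}N(\tau)$ is therefore bounded on the positive real axis. It is also of exponential type and bounded for $\mathrm{Re}\,k\le0$. By the Phragmén-Lindelöf principle it is constant, and it vanishes as $k\to-\infty$. This proves (11).

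Now let $f(s)=\int d\tau\,G(\tau)\cos(\tau\sqrt s)$, with $G$ smooth and compactly supported in $(-r,r)$. Then for every local operator
$$
\Pi_r\,f(M^2)|O\rangle=0. \tag{12}
$$
To see this, choose $r_0>0$ so small that $G$ is supported in $|\tau|<r-r_0$. By (11), $f(M^2)$ maps the part of $e^{-tM^2}|O\rangle$ with $X\le r_0$ into $X\le r$. Therefore
$$
\|\Pi_rf(M^2)e^{-tM^2}|O\rangle\|\le\sup_{s\ge0}|f|\;\|\Pi_{r_0}e^{-tM^2}|O\rangle\| .
$$
As $t\to0$ the right hand side vanishes by (9). The left hand side tends to the norm of (12), since $f$ decays faster than any power.

### 2.3 The Bound on $\Delta a$

Let $F,\tilde F\in\mathcal P_r$ be the cosine transforms of $g$ and $\tilde g$. The difference $g-\tilde g$ is even and has zero integral. It therefore equals $-G''$ for an even $G$ compactly supported in $(-r,r)$, and $(F-\tilde F)/s$ is the cosine transform of $G$. Equation (12) then gives
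$$\Pi_r\psi_F=\Pi_r\psi_{\tilde F}.$$

So the tail $X>r$ is the same for all $F\in\mathcal P_r$, whereas the total norm $\|\psi_F\|^2=\int F^2d\nu$ can be minimised. This yields
$$
\|\Pi_r\psi_\delta\|^2\le\lambda(r)\qquad(\delta<r). \tag{13}
$$
Using $C=\int_0^\infty2r\,\Pi_r\,dr$ we obtain
$$
\langle\psi_\delta|C|\psi_\delta\rangle\le\delta^2\|\psi_\delta\|^2+\int_\delta^\infty2r\lambda(r)\,dr .
$$
For $\delta\le1$ one has $\delta^2F_1(\delta^2s)^2\le\text{const}/(1+s)$. The first term therefore vanishes as $\delta\to0$, by dominated convergence. With (10) this gives
$$
\Delta a\le A\equiv\frac18\int_0^\infty r\lambda(r)\,dr=\frac14\int\hat\chi\,d\ln r, \tag{14}
$$
which is the first inequality in (3).

The normalisation of $\hat\chi$ is chosen as follows. Suppose that $\rho/s^2$ is constant. Then $F$ is the two-dimensional Fourier transform of a radial function on a disc of radius $r$. The Cauchy-Schwarz inequality gives $\lambda=4\rho/(s^2r^2)$, and so $\hat\chi=2\rho/s^2=\chi$. Thus $\hat\chi$ is a non-linear version of the density in (1).

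### 2.4 The Gap between $A$ and $2\Delta\bar b$

The two quantities can be compared through Krein's inverse spectral theorem [15]. It states that $\nu$ is the principal spectral measure of a unique string. The string is specified by a length $\ell$ and a non-decreasing mass function $m(x)$ on $[0,\ell)$, which is positive for $x>0$. Let $m'$ be the density of the absolutely continuous part of $m$, and let
$$T(x)=\int_0^x\sqrt{m'}$$
be the travel time. We need two standard properties.

- The length is $\ell=\int d\nu/s$. In our case this means $\ell=8\Delta\bar b$.
- For almost every $r<T(\ell)$, the spectral transform maps the functions in $L^2(dm)$ supported on $T(x)<r$ unitarily onto the closure in $L^2(\nu)$ of the cosine transforms supported in $(-r,r)$. The transform of $f$ takes the value $\int f\,dm$ at $s=0$. Hence $\lambda(r)=1/m(x)$ at $r=T(x)$. Beyond $T(\ell)$ one has $\lambda=0$.

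Assume that $\Delta\bar b$ is finite and put $\eta=T\sqrt{m'}/m$. Substituting $r=T(x)$ in (14) gives
$$8A=\int_0^\ell\eta\,dx .$$
The singular part of $dm$ can only decrease $T^2/m$, so
$$
d(T^2/m)\le(2\eta-\eta^2)\,dx. \tag{15}
$$
The Cauchy-Schwarz inequality gives $0\le T^2/m\le x$. Integrating (15) from zero therefore yields $\int\eta^2dx\le2\int\eta\,dx$, and hence
$$
\int_0^\ell(2-\eta)^2dx\le4\ell-2\int_0^\ell\eta\,dx=16\,(2\Delta\bar b-A). \tag{16}
$$
This has two consequences.

- *Strictness.* Suppose that $\ell>0$ and that the left hand side vanishes. Then $\eta=2$ almost everywhere, and (15) forces $T^2/m\equiv0$. This implies $\eta=0$, which is a contradiction. Hence $A<2\Delta\bar b$ whenever $\Theta\ne0$.
- *Explicit gap.* Where $m'>0$ one has $d(1/\lambda)/dr=\sqrt{m'}$. This gives $\eta=2-\partial_{\ln r}\ln\hat\chi$ and $dx=2\hat\chi\,d\ln r/\eta$. Keeping only this part of the integral in (16) gives the second inequality in (3).

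### 2.5 The Bound on $\Delta c$

Let $\lambda_\times$ be the Christoffel function (2) for the spectral function $\rho_\times$ of $T_{12}$, and set $\hat c=r^2\lambda_\times/4$. In a conformal theory $\rho_\times=cs^2$, and so $\hat c=c$. The argument leading to (13) gives $\|\Pi_r\psi_\delta^\times\|^2\le\lambda_\times(r)$.

Positivity of the matrix $C_{ij}$ implies
$$C_{12}^2+\tfrac14(C_{11}-C_{22})^2\le\tfrac14C^2 .$$
A transverse rotation by $\pi/4$ exchanges the two terms on the left and leaves $\Pi_r\psi_\delta$ invariant. Therefore $\|(C_{12}/C)\Pi_r\psi_\delta\|^2\le\lambda(r)/8$. Writing $C_{12}=(C_{12}/C)\int2r\,\Pi_r\,dr$, we find
$$
|\langle\psi_\delta|C_{12}|\psi_\delta^\times\rangle|\le\delta^2\|\psi_\delta\|\,\|\psi_\delta^\times\|+\frac1{\sqrt8}\int_\delta^\infty2r\sqrt{\lambda\lambda_\times}\,dr .
$$
The first term vanishes as $\delta\to0$, because $\delta\|\psi_\delta\|\to0$ while $\delta\|\psi_\delta^\times\|$ stays bounded when $c^{\rm UV}$ is finite. Together with (10) this proves (4).

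Equation (4) limits the change of $c$ by a weighted Zamolodchikov length of the trajectory. It is a counterpart, for entire flows, of the fixed-point bounds on $\langle TTO\rangle$ in [16]. It is informative when the FPs are approached as a power of the scale. For asymptotically free gauge theories its right hand side diverges.

### 2.6 Improvement Terms and Broken Chiral Symmetry

Since (12) holds for every local operator, $\lambda$ in (13) and (14) may be replaced by the smaller function
$$
\lambda_{\{O\}}(r)=\inf_{F,\,f_j}\Big\|\psi_F+\sum_jf_j(M^2)|O_j\rangle\Big\|^2 , \tag{17}
$$
with the $f_j$ as in (12). This still involves only two-point functions. It is invariant under $\Theta\to\Theta+\Box L$ if $L$ is among the $O_j$.

*Free scalar.* Here (17) turns (14) into an equality. In the notation of appendix B, the operators $\phi\,\partial_-^n\phi$ supply all symmetric polynomials in the momentum fraction $\xi$. At fixed $\xi$, the functions $f(M^2)$ are the Fourier transforms of all smooth radial functions supported in $X<r$. The states in (17) therefore remove the whole of $\psi_F$ in $X<r$, and (13) is saturated.

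*Broken chiral symmetry.* In this phase $\Delta\bar b$ diverges logarithmically in the IR [1], and so does $A$. The bound based on (17) is finite. In the chiral limit the two-pion form factors of $\Theta$ and $\bar qq$ are [17]
$$s\,[1+O(s\ln s)]\qquad\text{and}\qquad\Sigma\,[1+O(s\ln s)],\quad\Sigma\ne0 .$$
States with more pions are suppressed by $s^2$ in phase space. The spectral density of $M^{-2}|\Theta\rangle-\Sigma^{-1}|\bar qq\rangle$ is thus $O(s^2\ln^2s)$. Acting on this state with $F_1(r^2M^2)$ gives $\lambda_{\{\bar qq\}}=O(r^{-6}\ln^2r)$, so that (14) converges at large $r$. At small $r$ one uses $\lambda_{\{\bar qq\}}\le\lambda$.

### 2.7 Section Summary

The light-ray algebra makes the transverse size of a state propagate at unit speed. The tail of the TEMT-state beyond size $r$ is then bounded by the two-point function $\lambda(r)$. Integrating the tail gives the bounds on $\Delta a$ and $\Delta c$. The $\Box R$-flow is one eighth of the length of the string whose spectral measure is $\rho\,ds/s^2$, and this identification gives the gap in (3).

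## 3 Examples in QCD-like Theories

This section relies only on anomaly matching and the local renormalisation group (RG).

### 3.1 The Difference $2\Delta\bar b-\Delta a$ at Weak Coupling

Consider the metric $e^{-2\sigma}\delta_{\mu\nu}$, and subtract the contribution of the UV theory. Anomaly matching fixes the four-derivative part of the effective action [1,6]:
$$
\ln\mathcal Z=\int d^4x\Big[4\Delta\bar b\,\big(\Box\sigma-(\partial\sigma)^2\big)^2+2\Delta a\,\big(2(\partial\sigma)^2\Box\sigma-(\partial\sigma)^4\big)\Big].
$$
Let $\sigma$ depend on a single coordinate $z$. Then $\sigma'^2\sigma''$ is a total derivative, and
$$
\ln\mathcal Z=\int d^4x\,\Big[4\Delta\bar b\;\sigma''^2+2(2\Delta\bar b-\Delta a)\,\sigma'^4\Big]. \tag{18}
$$
The difference we want is thus a single coefficient. It can be computed without knowing either flow to high order.

In a gauge theory without scalars, this background is equivalent to flat space with local couplings $g_i(t+\sigma(x))$, where $g_i(t)$ is the trajectory. With local couplings, the RG equation for $\ln\mathcal Z$ has an inhomogeneous term $\int d^4x\,\mathcal B$, where $\mathcal B$ is a local four-derivative density [18].

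We integrate this equation from the UV down to the scale on which $\sigma$ varies, and then send that scale to zero. The couplings there have reached the IR FP, so the remainder does not depend on $\sigma$. As in [6,18], this leaves
$$
\ln\mathcal Z=\int d^4x\int_{-\infty}^\infty dt\;\mathcal B\big(g(t+\sigma(x))\big). \tag{19}
$$

At one loop each gluon has the action $\frac14e^{-\varphi(z)}F^2$, with $\varphi=\ln g^2$. Its two physical polarisations, rescaled by $e^{\varphi/2}$, are scalars in the potential
$$V=\tfrac14\varphi'^2-\tfrac12\varphi'' .$$
Each scalar contributes $V^2/(32\pi^2)$ to $\mathcal B$. Up to a total derivative, therefore,
$$
\mathcal B=\frac1{16\pi^2}\sum_in_i\Big(\frac14\varphi_i''^2+\frac1{16}\varphi_i'^4\Big). \tag{20}
$$
The general one-loop density is given in [19].

Now insert $\varphi_i'=2\beta_i\sigma'$ and $\varphi_i''=2\beta_i\sigma''+2\dot\beta_i\sigma'^2$, and compare (19) with (18). The $\sigma''^2$ term gives the known leading-order result
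$$2\Delta\bar b=\frac1{32\pi^2}\sum_in_i\int dt\,\beta_i^2 ,$$
and the $\sigma'^4$ term gives (5).

Higher loops add terms of the types $\varphi''\varphi''$, $\varphi'\varphi'\varphi''$ and $\varphi'^4$, with coefficients of order $g^2N$. Near the upper edge of the conformal window $\dot\beta$ and $\beta^2$ are of the same order. These terms therefore correct (5) only by a relative amount $O(g^2N)$.

### 3.2 Caswell-Banks-Zaks Fixed Point

Take $SU(N)$ with $N_f=(\frac{11}2-\kappa)N$ flavours, at large $N$ and small $\kappa$. In terms of $y=g^2/g_*^2$ the two-loop flow is
$$
\beta=-\epsilon\,y(1-y),\qquad\dot y=2\beta y,\qquad\epsilon=\frac{8\kappa^2}{225}.
$$
The required integrals are
$$
\int\beta^2dt=\frac\epsilon4,\qquad 
\int\dot\beta^2dt=2\epsilon^3\!\int_0^1y^2(1-y)(1-2y)^2dy=\frac{\epsilon^3}{30},
$$
$$
\int\beta^4dt=\frac{\epsilon^3}2\int_0^1y^2(1-y)^3dy=\frac{\epsilon^3}{120}.
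$$
The first reproduces $\Delta\bar b=N^2\kappa^2/(7200\pi^2)$ of [1]. The other two sum to $\epsilon^3/24$, which gives
$$
2\Delta\bar b-\Delta a=\frac{N^2\epsilon^3}{768\pi^2}+O(\kappa^7)=\frac{2N^2\kappa^6}{3^7\,5^6\,\pi^2}+O(\kappa^7). \tag{21}
$$
Equivalently, $2\Delta\bar b/\Delta a=1+\gamma_*^2/24+\dots$, where $\gamma_*=2\epsilon$ is the anomalous dimension of $G^2$ at the FP.

Equation (21) is consistent with the statement in [1] that the two flows agree below order $\kappa^6$. It contradicts the exact equality of [3,5]. In [5] that equality rests on the assumption that the UV-regular and IR-regular solutions of an RG equation coincide, and (21) shows that they do not.

This example also tests (3). To leading order in a slow flow, $\hat\chi=\chi=N^2\beta^2/(8\pi^2)$. The gap term in (3) then becomes
$$\frac{N^2}{32\pi^2}\int dt\,\dot\beta^2 .$$
This is precisely the first term of (5), including its coefficient. The non-perturbative bound thus accounts for four fifths of (21).

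### 3.3 Flow-Dependence of $\Delta\bar b$

Take $SU(N)\times SU(N)$ with one bifundamental Dirac fermion and $(\frac92-\kappa)N$ fundamental Dirac fermions for each factor. With $a_i=g_i^2/(4\pi)^2$ and $j\neq i$, the large-$N$ two-loop $\beta$-functions are
$$
\beta_i=-\tfrac23\kappa Na_i+\tfrac{25}2N^2a_i^2+N^2a_ia_j .
$$
In the variables $y_i=75Na_i/(4\kappa)$ and $\tau=-2\epsilon t$ the flow reads
$$
\frac{dy_i}{d\tau}=y_iD_i,\qquad D_i=-\frac{\beta_i}\epsilon=y_i(1-y_i-qy_j),\qquad q=\frac2{25}.
$$
A one-parameter family of trajectories joins the Gaussian FP to the FP at $y_1=y_2=1/(1+q)$. All of them have the same $\Delta a$. By (5),
$$
2\Delta\bar b-\Delta a=\frac{N^2\epsilon^3}{32\pi^2}\,I,\qquad I=\frac12\sum_i\int d\tau\,\Big[4\Big(\frac{dD_i}{d\tau}\Big)^2+D_i^4\Big].
$$
Label a trajectory by the value $v$ of $y_2$ at the time $\tau=0$ when $y_1=\frac12$. For $v\ll1$ the integral splits into three regions.

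- For $\tau<-v^{-1/2}$ both couplings are $O(1/|\tau|)$. The integrand is $O(\tau^{-4})$, and the contribution is $O(v^{3/2})$.
- For $|\tau|<v^{-1/2}$ one has $y_2=v+O(v^{3/2})$. The first coupling follows the flow of section 3.2 with $\kappa$ replaced by $\kappa(1-qv)$. It contributes $(1-qv)^6/24+O(v^{3/2})$. The second coupling contributes $O(v^2)$.
- For $\tau>v^{-1/2}$ the trajectory is exponentially close to the separatrix that leaves the FP $(1,0)$. It contributes the $v$-independent integral $I_0$ along the separatrix, minus the piece with $y_2\lesssim v$. That piece is $O(v^3)$.

Hence $I=I_0+\frac1{24}-\frac q4v+O(v^{3/2})$. For two trajectories with labels $v$ and $2v$ this gives
$$
\Delta\bar b(v)-\Delta\bar b(2v)=\frac{N^2\epsilon^3}{3200\pi^2}\big[v+O(v^{3/2})\big]+O(\kappa^7). \tag{22}
$$
For fixed small $v$ and sufficiently small $\kappa$, the right hand side is non-zero.

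The model is unitary, has only dimensionless couplings and is conformal at both ends. It therefore satisfies the assumptions under which flow-independence was argued for in section 2.3.1 of [1]. That argument writes $\chi$ as the total derivative of a function on coupling space. The function is the integral of $\chi$ from the UV FP along the trajectory. Equation (22) shows that its limit at the IR FP depends on the trajectory, so being a total derivative is not sufficient.

## 4 Summary and Outlook

The $\Box R$-flow is positive, scheme-independent and monotonic along each trajectory, as shown in [1]. We have found that it is not a function of the endpoints, even in gauge theories in the conformal window. It exceeds $\Delta a/2$ by a trajectory-dependent amount, which is given at weak coupling by (5).

Beyond perturbation theory, the same spectral function gives the stronger statement (3), in which the linear moment is replaced by the Christoffel function. The construction also bounds the flow of $c$. With one additional operator it gives a finite bound on $\Delta a$ in the chirally broken phase.

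The results of section 2 are conditional on the sum rules (10) and on inputs (I) and (II). We have justified these two inputs at the level customary for light-ray operators, but have not derived them from axioms. The results (5), (21) and (22) do not depend on them.

It remains open whether (17), with all local operators included, gives $\Delta a$ exactly in interacting theories, as it does for the free scalar. If it does, the Euler flow is a flow-independent functional of flat-space two-point functions alone.

## A The Double Commutator

Conservation of $T_{\mu\nu}$ relates $[P^-,\mathcal E[g]]$ to $\int d^2b\,\partial_ig\int dx^-T_{-i}$. The commutator of this operator with $\mathcal E[f]$ was fixed in [11] from causality, Ward identities, unitarity and closure on light-ray integrals of local operators. The result is (7).

Away from the FP, consider a candidate term in (7) with $n$ transverse derivatives on $f$ and $g$, and a mass parameter to the power $k>0$. Boost invariance and dimensional analysis require an operator of the UV theory with spin at least two and twist $4-n-k$. The left hand side of (7) vanishes when $f$ or $g$ is constant, so $n\ge2$. The twist would then be below two, which unitarity forbids.

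Canonical light-front quantisation also gives (7) in renormalisable theories. The interaction terms are local in $\mathbf b$, conserve $P^+$ and contain at most one transverse derivative, so they drop out of the double commutator.

Let $\Gamma(U,V)=[U,[P^-,V]]$. On functions of the commuting operators $\mathcal E[f]$, this is a derivation in each argument. With $Q=\mathcal E[\mathbf b^2]$, equation (7) gives
$$
\Gamma(Q,Q)=4Q,\qquad\Gamma(Q,B_i)=2B_i,\qquad\Gamma(B_i,B_j)=\delta_{ij}P^+,\qquad\Gamma(P^+,\cdot)=0 .
$$
Hence
$$
\Gamma(C,C)=\frac{4Q}{(P^+)^2}-\frac{8\mathbf B^2}{(P^+)^3}+\frac{4\mathbf B^2}{(P^+)^3}=\frac{4C}{P^+}.
$$
Since $C$ commutes with $P^+$ and $\mathbf P$, it follows that $[C,[M^2,C]]=8C$.

The right hand side commutes with $C$, so $e^{-i\alpha C}M^2e^{i\alpha C}$ is a quadratic polynomial in $\alpha$. Fourier superposition then gives $[f(C),[M^2,f(C)]]=8Cf'(C)^2$. In terms of $X$ this is
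$$[w(X),[M^2,w(X)]]=2w'(X)^2,$$
whose expectation value is (8).

## B Normalisation of the Sum Rules

Consider the metric
$$ds^2=-2dx^+dx^-+h(x^+,\mathbf b)(dx^+)^2+d\mathbf b^2 ,$$
for which $R=0$ and $R_{++}=-\frac12\nabla^2h$. For an on-shell dilaton the relevant terms of the matched action [6] are
$$
-\tfrac12Z(\partial\sigma)^2-4\Delta a\,G^{\mu\nu}\partial_\mu\sigma\,\partial_\nu\sigma+\sigma\,(\Delta c\,W^2-\Delta a\,E_4).
$$
Here $G^{\mu\nu}$ is the Einstein tensor, and $Z=\int d\nu$ is the regulated norm of $\psi=M^{-2}|\Theta\rangle$. The $\Delta\bar b$-term vanishes on shell. The $h\sigma\sigma$ vertex is
$$\tfrac12(\partial_-\sigma)^2\,(Zh+4\Delta a\,\nabla^2h).$$

In the full theory $h$ couples to $\mathcal E[h]$, which annihilates the vacuum. One source must therefore act before the null plane and the other after it. The same vertex is then $\frac12(\partial_-\sigma)^2\langle\psi|\mathcal E[h]/P^+|\psi\rangle$. Expanding $h$ about the centroid gives
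$$\tfrac12(\partial_-\sigma)^2\Big(Zh+\tfrac14\nabla^2h\,\langle\psi|C|\psi\rangle\Big).$$
Comparing the two expressions yields the first relation in (10).

Next replace one dilaton by an on-shell gravitational wave $h_{12}$. Both $W^2$ and $E_4$ contain the cross term $4\,\partial_1\partial_2h\,\partial_-^2h_{12}$. The full theory gives $\partial_-\sigma\,\partial_-h_{12}\,\partial_1\partial_2h\,\langle\psi|C_{12}|\psi^\times\rangle$, up to a sign. This yields the second relation in (10).

As a check, take a free scalar of mass $m$. Its two-particle states have the measure $d\xi\,d^2k/(32\pi^3\xi(1-\xi))$, and
$$
M^2=\frac{\mathbf k^2+m^2}{\xi(1-\xi)},\qquad C_{ij}=-\xi(1-\xi)\,\partial_{k_i}\partial_{k_j},\qquad\psi=\frac{2m^2}{M^2},\qquad\psi^\times=\frac{2k_1k_2}{M^2},
$$
up to the signs of the wave functions. Direct integration gives
$$
\langle\psi|C|\psi\rangle=\frac1{360\pi^2}=16a,\qquad|\langle\psi|C_{12}|\psi^\times\rangle|=\frac1{720\pi^2}=4(c-a),
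$$
in agreement with (10).
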